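\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ca}{\mathcal A}
\newcommand{\cn}{\mathcal N}
\newcommand{\cx}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Standard diagonals away from the prime 2]{Standard diagonals of limit algebras are unique away from the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular limit of digraph algebras is shown to determine its direct system up to regular isomorphism, and its standard diagonal up to automorphism, unless one of its regular Grothendieck groups has a $2$-divisible subquotient of a special kind. This confirms an expectation of Power away from the prime $2$, for algebraic and for norm closed limits. With no hypothesis at all, the dimension distribution group, and every regular Grothendieck group modulo a power of $2$, are invariants of the operator algebra. The Mermin--Peres square shows that the prime $2$ is a real exception.
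\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A regular limit of digraph algebras comes with a masa, its standard diagonal, and the main classifying invariants are built from this masa or from the direct system behind it. This is so for the spectrum \cite{P1}, and for the dimension distribution group $G(\ca)$ and the regular Grothendieck groups $G^r_H(\ca)$ introduced by Power in \cite{P3}. It is therefore not clear that they are invariants of the algebra. Power suggested in \cite{P3} that the limit determines the system up to regular isomorphism for most families of systems, and perhaps for all. The corresponding question for masas is whether two standard diagonals are conjugate by a star-extendible automorphism. It goes back to \cite{P1}, and Haworth and Power \cite{HP} record it as open for both algebraic and closed limits.

We show that any obstruction lives at the prime $2$. If no group $G^r_H(\ca)$ has a nonzero $2$-divisible subquotient, then every regular system with the same limit is regularly isomorphic to $\ca$ (Theorem \ref{main} and Corollary \ref{cases}). There is no restriction on the size or shape of the digraphs. In fact a weaker hypothesis suffices: no Klein four-group of symmetries should act trivially on a nonzero ideal of the nondegenerate part of $G^r_H(\ca)$. For all these algebras the spectrum is well defined, and the classifications of systems in \cite{P3} become classifications of operator algebras.

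Two further results hold for every regular system. The dimension distribution group, with its order, its scale and its maps to $K_0$, depends only on the limit algebra (Theorem \ref{Ginv}). So does $G^r_H(\ca)/2^NG^r_H(\ca)$, for all $H$ and $N$ (Theorem \ref{twoadic}). An example shows that the special role of $2$ is real. Among systems whose embeddings never identify two vertices of a reduced digraph, uniqueness holds for all limit algebras generating a given UHF algebra precisely when that UHF algebra does not absorb the CAR algebra (Theorem \ref{uhf}). We do not claim that the hypothesis of Theorem \ref{main} is necessary for an individual algebra, and we consider only star-extendible isomorphisms.

Earlier positive results concern particular families. They include self-adjoint and triangular systems \cite{P1}, tensor products of a digraph algebra with an AF C*-algebra \cite{P2}, systems of $T_2$-algebras and $T_3$-algebras \cite{P4}, rigid systems of $2n$-cycle algebras with $n\ge3$ \cite{DP2}, and order conserving systems of nest algebras \cite{HoP}. The usual method, formalised in \cite{HP}, is to show that the maps in a commuting diagram eventually become regular. This gives approximate inner conjugacy of diagonals, which is false in general \cite{DP1}. Here the maps may remain irregular for ever. We determine their structure and replace them by different, regular, maps.

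Several ideas come from other fields. Star-extendible embeddings turn out to be quantum graph homomorphisms in the sense of Man\v cinska and Roberson \cite{MR}. Those which persist in a commuting diagram are built from Weyl operators. In odd dimension the discrete Wigner function (see Gross \cite{Gr}) gives a classical model for measurements of Weyl operators, and this model supplies the regular maps. The appearance of abelian groups and of the prime $2$ parallels the theorem of Etingof and Gelaki on isocategorical groups \cite{EG}. Our example adapts the quantum isomorphism of Atserias et al.\ \cite{AM}, in the group-theoretic form given by Musto, Reutter and Verdon \cite{MRV}.

Section 2 translates embeddings into quantum maps, and Section 3 finds the structure of the maps which link two regular systems. Section 4 proves the invariance of $G(\ca)$ and the uniqueness theorem. Section 5 deals with the prime $2$. The perturbation argument needed for closed limits is independent of Sections 4 and 5 and is given in Section 6.

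\section{Quantum maps and Grothendieck groups}

Embeddings are injective and star-extendible but need not be unital. The limit algebra of a system is its norm closed limit. An isomorphism of algebraic limits extends to the closures, so the results cover algebraic limits too.

\subsection{Embeddings as quantum maps}

A digraph algebra $A$ is specified by its reduced digraph $P$, which is a finite poset, and by block sizes $d_x$. It acts on $\bigoplus_{x\in P}E_x$, where $\dim E_x=d_x$, and is spanned by the spaces $B(E_y,E_x)$ with $x\le y$. The simple summands of $C^*(A)$ correspond to the connected components of $P$.

\begin{defn}
A \emph{quantum map} $w:X\to Y$ between finite sets is a family of projections $w_{xa}$ ($x\in X$, $a\in Y$) on a finite-dimensional Hilbert space $V$, with $\sum_aw_{xa}=1$ for each $x$. Its \emph{dimension} is $\dim V$. Its \emph{support} is the set of $a$ such that $w_{xa}\ne0$ for some $x$. It is \emph{classical} if the projections commute, and \emph{injective} if $w_{xa}w_{ya}=0$ whenever $x\neq y$. For posets $X,Y$ it is \emph{monotone} if $w_{xa}w_{yb}=0$ whenever $x\le y$ and $a\not\le b$. Composition is defined by
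\[
(vw)_{xc}=\sum_aw_{xa}\ot v_{ac}.
\]
\end{defn}

Direct sums, equivalence and irreducibility have the meaning they have for $*$-representations. Quantum maps of dimension one are ordinary maps, and we identify a classical map with the formal sum of its ordinary summands. Composites of injective maps are injective, and composites of monotone maps are monotone. We write $\cx_x$ for the abelian algebra spanned by the $w_{xa}$, $a\in Y$.

Suppose that $w$ is monotone and that $X$ is connected. The pairs $(a,b)$ such that $w_{xa}w_{yb}\neq0$ for some $x\le y$ generate a partial order on the support, contained in the order of $Y$. Call it the \emph{linkage order}. If $Q_1$ is one of its components then $\sum_{a\in Q_1}w_{xa}$ is independent of $x$, and so reduces $w$. Thus the support of an irreducible $w$ is connected in the linkage order.

A \emph{morphism} $u:P\to P'$ consists of a nonzero monotone quantum map $K\to P'$ for each component $K$ of $P$. Each of these is a direct sum of maps supported in single components of $P'$, so morphisms can be composed. Such summands will be treated separately without comment.

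\begin{lma}\label{dict}
Inner conjugacy classes of embeddings $A\to A'$ correspond to equivalence classes of morphisms $u:P\to P'$ such that
\begin{equation}\label{size}
\sum_{x\in P} d_x\rank u_{xa}\le d'_a\qquad(a\in P').
\end{equation}
The correspondence respects composition, and regular embeddings correspond to classical morphisms.
\end{lma}

\begin{proof}
Let $\phi$ be an embedding and put $E_K=\bigoplus_{x\in K}E_x$. Through $\phi$, the summand $B(E_K)$ of $C^*(A)$ acts as $b\ot1$ on a subspace $E_K\ot V_K$ of $\bigoplus E'_a$. The projection onto $E'_a$ commutes with $\phi(A\cap A^*)$, so on this subspace it has the form $\bigoplus_x1_{E_x}\ot u_{xa}$. The inclusion $\phi(A)\subseteq A'$ says exactly that $u$ is monotone. Conversely, $\phi$ is recovered up to a unitary in $A'\cap A'^*$ by embedding $\bigoplus_xE_x\ot u_{xa}V_K$ isometrically in $E_a'$ for each $a$. Composition of embeddings tensors the multiplicity spaces as in the definition, and multiplicity one summands correspond to ordinary maps.
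\end{proof}

\subsection{Klein ideals}

Let $\ca=\{A_k\}$ be a regular system and let $H$ be a finite connected poset. By Lemma \ref{dict}, the regular Grothendieck group $G^r_H(\ca)$ of \cite{P3} is the direct limit of the free abelian groups on the monotone maps from $H$ to the reduced digraph of $A_k$. The dimension distribution group $G(\ca)$ is the direct limit of the free abelian groups on the pairs $(x,y)$ with $x\le y$. The pairs $(x,x)$ give $K_0$, and the coordinate projections give homomorphisms $\pi_f,\pi_i:G(\ca)\to K_0$.

\begin{defn}
Let $\overline G_H(\ca)$ be the quotient of $G^r_H(\ca)$ by the order ideal generated by the classes of non-injective maps. Automorphisms of $H$ act on it by composition. A \emph{Klein ideal} of $\ca$ is a nonzero order ideal of some $\overline G_H(\ca)$ which is fixed pointwise by a Klein four-group of automorphisms of $H$.
\end{defn}

\begin{lma}\label{div}
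Every Klein ideal $I$ is $2$-divisible.
\end{lma}

\begin{proof}
The ideal is spanned by the classes $[f]$ of injective maps that it contains. Let $\gamma$ be an involution fixing $I$. Since $[f]=[f\gamma]$, at some later stage the expansion of $f$ in injective maps gives equal coefficients to $h$ and $h\gamma$ for each $h$. These two maps are distinct, and if they occur then they have the same class in $I$. Hence $[f]\in2I$.
\end{proof}

\subsection{Chains}

A \emph{chain} is a sequence of morphisms $u_k:P_k\to P_{k+1}$, $k\ge0$, such that each $u_{k+1}u_k$ is classical. Put $u_{k,l}=u_{l-1}\cdots u_k$. The chain \emph{links} the regular systems $\ca$ and $\ca'$ if it comes from embeddings
\[
A_{k_0}\to A'_{k_1}\to A_{k_2}\to A'_{k_3}\to\cdots\qquad(k_i\to\infty)
\]
whose two-step composites are inner conjugate to the connecting maps. Thus the even levels belong to $\ca$.

\begin{prop}\label{link}
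Regular systems with star-extendibly isomorphic limit algebras are linked by a chain.
\end{prop}

For an isomorphism of algebraic limits this is immediate. The closed case is proved in Section 6.

Fix a chain. Write each $u_{l,l+2}$ as a sum of ordinary maps, each defined on one component, listed with repetitions. A \emph{path} is a finite or infinite composable sequence of these maps. A finite path and its composite have the same name, so $u_{l,l+2n}$ is the sum of the paths of length $n$ from level $l$. For an infinite path $\xi$ let $\xi_n$ be the initial segment of length $n$. The infinite paths from level $l$ form a compact space, in which two cylinder sets are nested or disjoint. A subset $Q$ of a component \emph{survives along} $\xi$ if every $\xi_n$ is injective on $Q$. It \emph{survives} if it does so along some path.

A quantum map $w:X\to P_l$ is \emph{admissible} if $u_lw$ is classical. In that case $u_{l,k}w$ is classical whenever $k-l$ is odd, summands of $w$ are admissible, and $gw$ is admissible for every finite path $g$. If $l-k$ is odd, every summand of a restriction of $u_{k,l}$ to a subset of a component is admissible.

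\section{Weyl maps}

\subsection{Symmetries}

Let $w:X\to Y$ be irreducible on $V$, with support $Q$. A unitary $s$ is a \emph{target symmetry} if $sw_{xa}s^*=w_{x,\gamma a}$ for some permutation $\gamma$ of $Q$. The unitary determines $\gamma$, and $\gamma$ determines $s=s_\gamma$ up to a scalar. These permutations form the group
\[
\Gamma(w)=\{\gamma:\gamma w\cong w\}.
\]
Call $w$ \emph{ergodic} if only the scalars commute with all the $s_\gamma$. A unitary $r$ is a \emph{source symmetry} if $rw_{xa}r^*=w_{\beta x,a}$ for some permutation $\beta$ of $X$. Conjugation by $rs$ and by $sr$ has the same effect on each $w_{xa}$. Hence \emph{a source symmetry and a target symmetry commute up to a scalar}.

A \emph{Weyl system} on $V$ is a finite abelian group $L$ with a projective unitary representation $\lambda\mapsto s_\lambda$ whose values form a basis of $B(V)$. Then $|L|=(\dim V)^2$. The $s_\lambda$ are eigenvectors for conjugation by $L$, and their eigencharacters are distinct. So every eigenvector is a multiple of some $s_\lambda$, and every invariant subspace is spanned by the $s_\lambda$ that it contains.

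\begin{defn}
An irreducible quantum map $\sigma$ is a \emph{Weyl map} if there is a Weyl system $L$ whose unitaries are both source and target symmetries of $\sigma$. It is a Weyl map \emph{over} a connected poset $H$ if its domain contains $H$, and $\sigma|_H$ is monotone and irreducible with the same support as $\sigma$.
\end{defn}

For a Weyl map, every target symmetry is an eigenvector for $L$, so $\Gamma(\sigma)=L$. Each $\cx_x$ is invariant, so it is spanned by the $s_\lambda$ with $\lambda$ in a subgroup $I_x$.

\begin{lma}\label{avg}
Let $w:X\to P_l$ be irreducible and admissible, with support $Q$. Let $\nu(h)$ be the multiplicity of the ordinary map $h$ in $u_{l,l+2}|_Q$. If $g:Q\to P_{l+2}$ is injective, then
\[
\sum_{\gamma\in\Gamma(w)}\nu(g\gamma)\,s_\gamma^*zs_\gamma\in\IC1\qquad(z\in B(V)).
\]
In particular, if $Q$ survives then $w$ is ergodic.
\end{lma}

\begin{proof}
The map $u_{l,l+2}|_Q$ is a direct sum of composites $tv$, one for each component of $P_{l+1}$, and it suffices to treat one of them. Let $v$ act on $W$ and $t$ on $W'$. Both $vw$ and $tv$ are classical. Let $p_h\in B(W\ot W')$ be the joint spectral projection of $tv$ belonging to $h$. On $V\ot p_h(W\ot W')$ the map $tvw$ is a multiple of $hw$. By comparing dimensions and supports, the irreducible map $gw$ occurs in $hw$ only if $h=g\gamma$ with $\gamma\in\Gamma(w)$. So the algebra $\mathcal M$ generated by $tvw$ contains the image of the homomorphism
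\begin{equation}\label{jz}
j(z)=\sum_{\gamma\in\Gamma(w)}s_\gamma^*zs_\gamma\ot p_{g\gamma}\qquad(z\in B(V)).
\end{equation}
On the other hand $\mathcal M\subseteq\mathcal U\ot B(W')$, where $\mathcal U$ is the commutative algebra generated by $vw$. Thus the partial trace over $W'$ vanishes on commutators in $\mathcal M$. Therefore $\Tr_{W\ot W'}j(z)$, which is the sum in question, vanishes when $z$ has trace zero. It is clearly scalar when $z=1$.

If $Q$ survives, choose an injective $g$ with $\nu(g)>0$. An operator $z$ commuting with the $s_\gamma$ then has a positive multiple which is scalar.
\end{proof}

\begin{lma}\label{count}
If $\sigma$ is an admissible Weyl map then $\nu(h\lambda)=\nu(h)$ for all injective $h$ and all $\lambda\in L$.
\end{lma}

\begin{proof}
Taking $z=s_\mu$, $\mu\neq1$, in Lemma \ref{avg} shows that $\lambda\mapsto\nu(h\lambda)$ is orthogonal to every nontrivial character of $L$.
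\end{proof}

\begin{lma}\label{inj}
Let $v$ be ergodic, and suppose that some composite $tv$ has an injective ordinary map $g$ as a summand. Then $v$ is injective.
\end{lma}

\begin{proof}
For $a\ne a'$ the operator $\kappa=\sum_cv_{ac}v_{a'c}$ commutes with the target symmetries, so it is scalar. Let $\eta$ be a unit vector carrying the summand $g$. Then
\begin{equation}\label{eta}
(v_{ac}\ot1)\eta=(v_{ac}\ot t_{c,ga})\eta .
\end{equation}
Since $t_{c,ga}t_{c,ga'}=0$, we get $\langle(\kappa\ot1)\eta,\eta\rangle=0$. Thus $\kappa=0$. The numbers $\Tr(v_{ac}v_{a'c})$ are nonnegative with sum zero, so each $v_{ac}v_{a'c}$ vanishes.
\end{proof}

\subsection{The structure of admissible maps}

We first discard the parts of the chain in which vertices are identified.

\begin{lma}\label{select}
Let $Q\subseteq P_l$ survive along $\xi$. There are levels $l<k<l+2n$ with $k-l$ odd, an irreducible summand $v$ of $u_{l,k}|_Q$ with support $Y$, and an irreducible summand $t$ of $u_{k,l+2n}|_Y$, such that $Y$ survives, $v$ and $t$ are injective, and $\xi_n|_Q$ is a summand of $tv$.
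\end{lma}

\begin{proof}
Call $v:Q\to P_k$ \emph{relevant} if $u_{k,l+2n}v$ contains $\xi_n|_Q$ for some $n$, and hence for all larger $n$. A direct sum is relevant if and only if one of its terms is. If $v$ is relevant then so is $u_{k,k'}v$ for every $k'\geq k$.

Among the relevant irreducible summands of the maps $u_{l,k}|_Q$ with $k-l$ odd, choose $v$ with support $Y$ of least size. If $h$ is a path and $hv$ is relevant, then $h$ is injective on $Y$, by minimality. There are such paths of every length, so $Y$ survives, by K\"onig's lemma. Lemma \ref{avg} shows that $v$ is ergodic, and then Lemma \ref{inj} shows that it is injective.

Next consider the irreducible summands $t$ of the maps $u_{k,k'}|_Y$, with $k'-k$ odd, for which $tv$ is relevant. Choose one whose support has least size. Replacing $t$ by a summand of $gt$ for a suitable path $g$, we may assume that $tv$ itself contains some $\xi_n|_Q$. As before, the support of $t$ survives and $t$ is ergodic. The map $u_{k'}t$ is a sum of restrictions $h|_Y$ of paths, and for one of these $hv$ is relevant. This $h$ is injective on $Y$, so $t$ is injective by Lemma \ref{inj}.
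\end{proof}

\begin{prop}\label{weyl}
Let $w:X\to P_l$ be irreducible and admissible, with support $Q$ surviving along $\xi$.

(i) For all large $n$, the map $\xi_nw$ is the restriction to $X$ of an admissible Weyl map with the same support.

(ii) The dimension of $w$ divides that of the map $v$ in Lemma \ref{select}.
\end{prop}

\begin{proof}
Take $v$ and $t$ as in Lemma \ref{select}, acting on $W$ and $W'$. Then $vw$ and $tv$ are classical, and every summand of $tv$ is injective.

Let $\Lambda$ be the group of permutations $\beta$ of $Q$ implemented by source symmetries $r_\beta$ of $v$. As $v$ is injective, $r_\beta$ determines $\beta$. Each $r_\beta$ commutes up to scalars with the target symmetries of $v$. So the group commutator of $r_\beta$ and $r_{\beta'}$ commutes with them exactly, and is scalar since $v$ is ergodic. Hence $\Lambda$ is abelian. Put $L=\Lambda\cap\Gamma(w)$. We claim that each algebra $\cx_x$ of $w$ is spanned by unitaries $s_\lambda$ with $\lambda\in L$.

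Let $\eta,\eta'\in W\ot W'$ be unit vectors carrying summands $g,g'$ of $tv$. Put $R=\Tr_{W'}(\eta'\eta^*)\in B(W)$. For $x\in X$ and $c\in Y$ consider
\[
\kappa=(1\ot\eta)^*\bigl((vw)_{xc}\ot1\bigr)(1\ot\eta')=\sum_a\Tr(v_{ac}R)\,w_{xa}\ \in\ \cx_x .
\]
Since $vw$ is classical, $(vw)_{xc}\ot1$ commutes with $tvw$. So $\kappa$ intertwines the irreducible maps $g'w$ and $gw$. Suppose that $\kappa\neq0$. Then $g'=g\gamma$ with $\gamma\in\Gamma(w)$, the operator $\kappa$ is a multiple of $s_\gamma$, and $R\ne0$. For $a\in Q$ put $e=g'a=g\gamma a$. By \eqref{eta},
\[
v_{ac_1}R\,v_{\gamma a,c_2}=\Tr_{W'}\bigl((v_{ac_1}\ot t_{c_1e})\,\eta'\eta^*\,(v_{\gamma a,c_2}\ot t_{c_2e})\bigr).
\]
This vanishes for $c_1\ne c_2$, because $t$ is injective. Hence $v_{ac_1}R=Rv_{\gamma a,c_1}$ for all $a$ and $c_1$. By Schur's lemma $R$ is a multiple of a unitary, so $\gamma\in\Lambda$. Thus every $\kappa$ is a multiple of some $s_\lambda$ with $\lambda\in L$.

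As $\eta,\eta'$ run over an orthonormal basis of such vectors, the operators $R$ span $B(W)$. Given $a$, choose $c$ with $v_{ac}\ne0$. Since $v$ is injective, $\sum_{a'}\Tr(v_{a'c}v_{ac})w_{xa'}$ is a nonzero multiple of $w_{xa}$. So the operators $\kappa$ span $\cx_x$, proving the claim. The $s_\lambda$ therefore span $B(V)$. Their eigencharacters are distinct, since $s_\lambda$ is scalar only for $\lambda=1$. So $L$ is a Weyl system of target symmetries of $w$.

The same conclusion applies to $v$, which is irreducible and admissible with surviving support. Let $\Delta$ be a Weyl system of target symmetries of $v$. For $\lambda\in L$ the source symmetry $r_\lambda$ is an eigenvector for $\Delta$, so it is a multiple of one of the unitaries of $\Delta$. That is,
\begin{equation}\label{shift}
v_{\lambda a,c}=v_{a,\delta(\lambda)c}
\end{equation}
for some $\delta(\lambda)\in\Delta$. The map $\delta:L\to\Delta$ is an injective homomorphism, which gives (ii).

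Define $\hat w:L\times X\to Q$ by $\hat w_{(\lambda,x),a}=w_{x,\lambda a}$. This is a Weyl map extending $w$. By \eqref{shift},
\[
(v\hat w)_{(\lambda,x),c}=(vw)_{x,\delta(\lambda)^{-1}c},
\]
so $v\hat w$ is classical. Since $t$ is admissible, so is $tv\hat w$, and so is its summand $\xi_n\hat w$. This proves (i) for one value of $n$, and hence for all larger values.
\end{proof}

\begin{cor}\label{res}
Let $H$ be a connected poset and let $w:H\to P_l$ be monotone and admissible. There are finitely many admissible Weyl maps $\sigma_i$ over $H$, with surviving supports in $P_{l_i}$, where $l_i-l$ is even, such that $\sigma_i|_H$ is a summand of $u_{l,l_i}w$ and
\[
u_{l,j}w\cong\bigoplus_iu_{l_i,j}\,\sigma_i|_H\qquad(j\ge\max l_i).
\]
No $\sigma_i$ has larger support than $w$.
\end{cor}

\begin{proof}
For each infinite path $\xi$, the partition of the support of $w$ into fibres of $\xi_n$ is eventually constant. From then on the support of $\xi_nw$ survives along the rest of $\xi$. By Proposition \ref{weyl}, for some larger $n$ every irreducible summand of $\xi_nw$ extends to an admissible Weyl map over $H$. Finitely many disjoint cylinders of this kind cover the path space.
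\end{proof}

We call the family $\{\sigma_i\}$ a \emph{resolution} of $w$. The following consequence of Lemma \ref{count} will drive three inductions. If $\sigma$ is an admissible Weyl map of dimension $m$ at level $l$, then $L$ acts freely on the injective maps $h$, and $h\lambda\sigma\cong h\sigma$. Hence
\begin{equation}\label{split}
u_{l,l+2}\,\sigma\ \cong\ m^2\cdot\bigoplus_{h\in S}h\sigma\ \oplus\ \bigoplus_{h\in S'}h\sigma,
\end{equation}
where the paths in $S$ are injective on the support of $\sigma$ and those in $S'$ are not. The terms from $S'$ have smaller support than $\sigma$.

\section{Invariance and classification}

\subsection{The dimension distribution group}

\begin{thm}\label{Ginv}
Regular systems with star-extendibly isomorphic limit algebras have isomorphic dimension distribution quadruples $(G,K_0,\pi_f,\pi_i)$, the isomorphism preserving orders and scales.
\end{thm}

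\begin{proof}
Choose a linking chain. For a monotone quantum map $w$ define a nonnegative real matrix by
\[
T(w)(x,y)=\sum_{a\le b}\Tr(w_{xa}w_{yb})\,(a,b)\qquad(x\le y).
\]
It is additive in $w$ and satisfies $T(vw)=T(v)T(w)$. It commutes with $\pi_f$ and $\pi_i$ and restricts to the usual map on $K_0$. For classical $w$ it is the usual map of dimension distribution groups.

Let $\sigma$ be a Weyl map of dimension $m$. A nonzero $\sigma_{xa}$ is the average of the $s_\lambda$, $\lambda\in I_x$, each rescaled to act as $1$ on its range. So it has rank $m/|I_x|$, and $\Tr(\sigma_{xa}\sigma_{yb})$ is $m/(|I_x||I_y|)$ times the sum of a character of $I_x\cap I_y$. Therefore $m\Tr(\sigma_{xa}\sigma_{yb})$ is an integer.

We claim that if $w$ is monotone and admissible at level $l$, with connected domain $H$, then $T(u_{l,j}w)$ is integral for all large $j\equiv l\pmod 2$. Use induction on the size of the support. By Corollary \ref{res} we may assume that $w=\sigma|_H$ for an admissible Weyl map $\sigma$. In \eqref{split} the first term contributes an integral matrix, and the induction hypothesis applies to the other terms.

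Thus $T(u_{k,j})$ is integral whenever $j-k$ is odd and sufficiently large. These matrices give a commuting diagram of positive homomorphisms between the two systems of groups. It preserves the scales of $K_0$. It also preserves the scales of $G$, since a positive element for a digraph algebra lies in the scale exactly when its images under $\pi_f$ and $\pi_i$ do \cite[Section 2.5]{P3}.
\end{proof}

\subsection{Wigner functions}

Let $L$ be a Weyl system of odd order on $V$, and let $\tr$ be the normalised trace. The commutator bicharacter of $L$ has a unique square root $\omega$ among bicharacters. A symmetric circle-valued $2$-cocycle on a finite abelian group is a coboundary, so we can rescale the $s_\lambda$ to obtain
\[
s_\lambda s_\mu=\omega(\lambda,\mu)s_{\lambda\mu}.
\]
A \emph{phase point} is a linear functional $\Phi$ on $B(V)$ such that $\lambda\mapsto\Phi(s_\lambda)$ is a character of $L$. The following facts are checked on the basis $\{s_\lambda\}$.
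\begin{enumerate}
\item[(a)] A phase point is multiplicative on any commutative algebra spanned by some of the $s_\lambda$. Indeed, if $s_\lambda$ and $s_\mu$ commute then $\omega(\lambda,\mu)^2=1$, and so $\omega(\lambda,\mu)=1$.
\item[(b)] Averaged over all phase points, $\Phi(b)$ gives $\tr(b)$ and $\Phi(b)\Phi(b')$ gives $\tr(bb')$.
\item[(c)] Conjugation by $s_\lambda$ permutes the phase points. The phase points of a tensor product of two Weyl systems are the tensor products of phase points.
\end{enumerate}

Let $\sigma$ be a Weyl map of odd dimension $m$. By (a), each phase point is a character of each $\cx_x$. It therefore determines an ordinary map $f_\Phi$, by the rule $\Phi(\sigma_{x,f_\Phi(x)})=1$. Define the formal sum
\[
M(\sigma)=\frac1m\sum_\Phi f_\Phi .
\]
By (b), the total weight of the maps with $f(x)=a$ is $\rank\sigma_{xa}$. Also by (b), if $\sigma_{xa}\sigma_{yb}=0$ then no $f_\Phi$ sends $x$ to $a$ and $y$ to $b$. So if $\sigma$ is a Weyl map over $H$, each $f_\Phi|_H$ is monotone. By (c), $\lambda M(\sigma)=M(\sigma)$ for $\lambda\in L$.

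\begin{lma}\label{comp}
Let $\sigma$ and $\tau$ be Weyl maps of odd dimension, and let $g$ be an ordinary map from the support of $\sigma$ to the domain of $\tau$. If $\tau g\sigma$ is classical then
\[
M(\tau)\,g\,M(\sigma)=\tau g\sigma .
\]
\end{lma}

\begin{proof}
Let $L$ and $\Delta$ be the Weyl systems of $\sigma$ and $\tau$. The projections
\[
(\tau g\sigma)_{xc}=\sum_a\sigma_{xa}\ot\tau_{ga,c}
\]
generate a commutative algebra $\mathcal U$. They are permuted by $L$, which consists of source symmetries of $\sigma$, and by $\Delta$, which consists of target symmetries of $\tau$. So $\mathcal U$ is spanned by unitaries of the Weyl system $L\times\Delta$. By (a), each phase point $\Phi\ot\Psi$ is a character of $\mathcal U$. It takes the value $1$ at $(\tau g\sigma)_{xc}$ exactly when $c=f_\Psi gf_\Phi(x)$, so it is the character belonging to the summand $f_\Psi gf_\Phi$. By (b), the multiplicity of a summand is $\dim\sigma\cdot\dim\tau$ times the proportion of pairs $(\Phi,\Psi)$ which yield it. This is the required identity.
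\end{proof}

\subsection{Systems without Klein ideals}

\begin{lma}\label{odd}
Suppose that a chain links $\ca$ and $\ca'$, and that $\ca$ has no Klein ideal. Then every admissible Weyl map over a connected poset, with surviving support, has odd dimension.
\end{lma}

\begin{proof}
Suppose that $\sigma$ is such a map over $H$, of even dimension, with support $Q\subseteq P_l$. The set $Q$ is connected. If $l$ is odd, apply Proposition \ref{weyl}(ii) to $\sigma|_H$ and then part (i) to the resulting map $v$. This gives a map of the same kind over $Q$ at an even level. So we may assume that $l$ is even.

Give $Q$ the linkage order of $\sigma|_H$. It is then a connected poset on which $L$ acts faithfully by automorphisms. The Sylow $2$-subgroup of $L$ is nontrivial and carries a nondegenerate alternating bicharacter. So it is not cyclic, and contains a Klein four-group.

Since $Q$ survives, the inclusion $\iota:Q\to P_l$ has nonzero class in $\overline G_Q(\ca)$. The order ideal it generates is spanned by the classes $[g\iota]$, where $g$ runs over the finite paths which are injective on $Q$. Lemma \ref{count}, applied to $g\sigma$, gives $[g\iota\lambda]=[g\iota]$ for $\lambda\in L$. This is a Klein ideal, a contradiction.
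\end{proof}

\begin{thm}\label{main}
Let $\ca$ and $\ca'$ be regular systems of digraph algebras whose limit algebras are star-extendibly isomorphic. If $\ca$ has no Klein ideal, then $\ca$ and $\ca'$ are regularly isomorphic. Consequently any two standard diagonals of the limit algebra are conjugate by a star-extendible automorphism, and its spectrum is independent of the diagonal.
\end{thm}

\begin{proof}
Choose a linking chain. By Lemma \ref{odd}, all Weyl maps in all resolutions have odd dimension. For each $k$ and each component $K$ of $P_k$, fix a resolution $\{\sigma_i\}$ of $u_k|_K$. For $j-k$ odd and large, put
\begin{equation}\label{tilde}
\tilde u_{k,j}|_K=\sum_iu_{l_i,j}\,M(\sigma_i)|_K .
\end{equation}
This is a nonnegative rational combination of monotone maps.

\emph{The diagram commutes.} Let $\sigma$ be an admissible Weyl map of odd dimension, and let $g$ be a path from its level to level $j$. Let $\{\tau_i\}$ be the chosen resolution of $u_j$ on the component containing the support of $g\sigma$. Each $\tau_ig\sigma$ is classical, because $g\sigma$ is admissible. Apply Lemma \ref{comp}, compose with the paths to level $p$, and sum over $i$, to obtain
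\begin{equation}\label{key}
\tilde u_{j,p}\,gM(\sigma)=u_{j,p}\,g\sigma .
\end{equation}
Summing this over the terms of \eqref{tilde} gives
\begin{equation}\label{tri}
\tilde u_{j,p}\,\tilde u_{k,j}=u_{k,p}
\end{equation}
whenever the left side is defined.

\emph{The coefficients are eventually integers.} Let $\sigma$ be an admissible Weyl map over $H$ at level $l$, with surviving support and dimension $m$. We show, by induction on the size of its support, that $u_{l,j}M(\sigma)|_H$ is integral for large $j\equiv l\pmod2$.

By Lemma \ref{count} and the invariance of $M(\sigma)$ under $L$, the injective paths contribute to $u_{l,l+2}M(\sigma)$ a sum of terms $m^2hM(\sigma)$. These are integral. Let $h$ be a non-injective path of length one, and let $\{\tau_i\}$ be a resolution of $h\sigma|_H$, at levels $l_i$. For large $j$, \eqref{key} shows that
\[
u_{l+2,j}\,hM(\sigma)|_H\qquad\text{and}\qquad\sum_iu_{l_i,j}M(\tau_i)|_H
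\]
have the same image under $\tilde u_{j,p}$, namely $u_{l+2,p}\,h\sigma|_H$. By \eqref{tri} they have the same image under $u_{j,q}$ for large $q$. The $\tau_i$ have smaller supports than $\sigma$, so this image is eventually integral. This completes the induction.

\emph{Realisation.} For $j-k$ odd and sufficiently large, $\tilde u_{k,j}$ is thus a classical morphism. Its projections have the same ranks as those of $u_{k,j}$, so it satisfies \eqref{size} and comes from a regular embedding. Choose levels $0=k_0<k_1<\cdots$, with odd gaps, such that each $\tilde u_{k_i,k_{i+1}}$ is of this kind. By \eqref{tri} the corresponding regular embeddings form a diagram between $\ca$ and $\ca'$ which commutes up to inner conjugacy. Adjusting them one at a time makes it commute.

Finally, the regular maps in a commuting diagram can be adjusted by further unitaries so as to respect the normalisers of the chosen masas \cite[Section 3]{HP}. The induced isomorphism of limits then carries one standard diagonal onto the other.
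\end{proof}

Call a regular system \emph{nondegenerate} if each multiplicity one summand of each connecting map is injective on the vertices of the reduced digraph.

\begin{cor}\label{cases}
The conclusions of Theorem \ref{main} hold, with $\ca'$ arbitrary, in each of the following cases.

(i) No group $G^r_H(\ca)$ has order ideals $J\subsetneq I$ with $I/J$ $2$-divisible.

(ii) The system $\ca$ is nondegenerate, and $K_0(C^*(A))$ has no nonzero $2$-divisible order ideal, where $A$ is the limit algebra.

(iii) Each algebra in $\ca$ is a direct sum of nest algebras.
\end{cor}

\begin{proof}
In case (i) there is no Klein ideal, by Lemma \ref{div}.

In case (ii), send an injective map $f$ to the class of a minimal projection in the simple summand containing its range. Nondegeneracy makes this a homomorphism $\overline G_H(\ca)\to K_0(C^*(A))$. It carries the order ideal generated by $[f]$ onto a nonzero order ideal. So Lemma \ref{div} applies again.

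In case (iii), an injective monotone map $f$ induces a total order on $H$, which is unchanged on composition with paths injective on its range. For $\gamma\ne1$ the maps $f$ and $f\gamma$ induce different orders. So $[f]=[f\gamma]$ only if $[f]=0$.
\end{proof}

Case (ii) includes all nondegenerate systems for which $K_0(C^*(A))$ is finitely generated, and all those for which $C^*(A)$ is a UHF algebra of odd type, whatever their digraphs.

\section{The prime 2}

\subsection{Invariance modulo powers of 2}

\begin{thm}\label{twoadic}
Let $\ca$ and $\ca'$ be any regular systems with star-extendibly isomorphic limit algebras. For every $N$ there are isomorphisms
\[
G^r_H(\ca)/2^NG^r_H(\ca)\ \cong\ G^r_H(\ca')/2^NG^r_H(\ca'),
\]
natural in the finite connected poset $H$.
\end{thm}

\begin{proof}
Choose a linking chain. We claim that every monotone admissible map $w$ at level $l$, with connected domain $K$, has for large $j\equiv l\pmod 2$ a decomposition
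\[
u_{l,j}w\cong\bigoplus_iu_{l_i,j}\,\sigma_i|_K\ \oplus\ 2^N\cdot w'.
\]
Here the $\sigma_i$ are admissible Weyl maps over $K$ of odd dimension, and $\sigma_i|_K$ is a summand of $u_{l,l_i}w$.

This is trivial for $N=0$. Use induction on $N$ and, for fixed $N$, on the size of the support. By Corollary \ref{res} we need only consider $w=\sigma|_K$, where $\sigma$ is an admissible Weyl map of even dimension. In \eqref{split}, the first term is twice an admissible map, to which the case $N-1$ applies. The other terms have smaller support. This proves the claim.

Apply the claim to each $u_k|_K$, and define $\tilde u_{k,j}$ by \eqref{tilde}, using only the maps $\sigma_i$ and ignoring $w'$. The coefficients have odd denominators, so they can be reduced modulo $2^N$. By Lemma \ref{comp}, $\tilde u_{j,p}\tilde u_{k,j}$ is the composite of the retained parts of $u_{j,p}$ and $u_{k,j}$. This differs from $u_{k,p}$ by $2^N$ copies of a classical map. So \eqref{tri} holds modulo $2^N$, and composition with the $\tilde u_{k,j}$ gives the required isomorphisms.
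\end{proof}

\subsection{An example}

Let $L=(\ZZ/2)^4$ be the Weyl system on $\IC^2\ot\IC^2$ whose unitaries $s_\lambda$ are the tensor products of Pauli matrices. In the Mermin--Peres square \cite{Me}
\[
\begin{array}{ccc}
X\ot1&1\ot X&X\ot X\\
1\ot Z&Z\ot1&Z\ot Z\\
X\ot Z&Z\ot X&Y\ot Y
\end{array}
\]
the entries in each row or column commute. Their product is $1$, except in the last column, where it is $-1$. Hence no assignment of signs to the nine entries respects the six products.

Let $H$ be the poset, under inclusion, of the following subgroups of $L$: the trivial subgroup, the nine subgroups generated by single entries, and the six generated by rows or columns. For $I\in H$, the dual group $\hat I$ acts on the algebra spanned by $\{s_\lambda:\lambda\in I\}$ by $s_\lambda\mapsto\chi(\lambda)s_\lambda$. This action $p\mapsto\chi p$ is free and transitive on the minimal projections. Put
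\[
P=\{(I,\chi):\chi\in\hat I\},\qquad P'=\{(I,p):p\text{ a minimal projection for }I\}.
\]
Order $P$ by restriction of characters. Order $P'$ by declaring $(I,p)\le(J,q)$ when $I\subseteq J$ and $q\le p$. The group $\hat L$ acts on both posets by automorphisms. Define monotone quantum maps $w:P\to P'$ and $v:P'\to P$ of dimension $4$ by
\[
w_{(I,\chi),(I,p)}=\chi p,\qquad v_{(I,p),(I,\chi)}=\overline{\chi p},
\]
with all other entries zero. The bar denotes entrywise complex conjugation.

The operators $s_\lambda\ot\bar s_\lambda$ form a copy of the regular representation of $L$. The projection $(vw)_{(I,\chi),(I,\chi')}$ is the spectral projection of its restriction to $I$ for the character $\chi\chi'$. Similarly $(wv)_{(I,p),(I,p')}$ is the spectral projection of $\bar s_\lambda\ot s_\lambda$, $\lambda\in I$, for the character carrying $p$ to $p'$. Thus
\[
vw=\sum_{\psi\in\hat L}\psi\ \text{ on }P,\qquad wv=\sum_{\psi\in\hat L}\psi\ \text{ on }P'.
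\]
Each poset has a least vertex and $42$ others. Give the least vertex block size $22$ and the others size $1$. This defines digraph algebras $E,E'\subseteq M_{64}$. By Lemma \ref{dict}, $w$ and $v$ give unital embeddings
\[
E\to E'\ot M_4\to E\ot M_{16}\to E'\ot M_{64}\to\cdots .
\]
The alternate terms form nondegenerate regular systems $\ca$ and $\ca'$. They have the same algebraic limit, which generates the CAR algebra.

The group $G^r_H(\ca)$ is $\ZZ[1/2]^r$, where $r$ is the number of $\hat L$-orbits of monotone maps $H\to P$. Likewise $G^r_H(\ca')=\ZZ[1/2]^{r'}$. For a monotone map $f:H\to H$, the monotone lifts of $f$ to $P$ form a group under pointwise multiplication. This group acts freely and transitively on the monotone lifts to $P'$, if there are any, and $\hat L$ acts on both sets through it. So $f$ contributes either equally to $r$ and $r'$, or only to $r$. A lift of the identity map to $P'$ would be an assignment of signs respecting the six products. Hence $r'<r$.

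It follows that $\ca$ and $\ca'$ are not regularly isomorphic. It also follows that Theorem \ref{twoadic} fails modulo every odd prime.

\begin{thm}\label{uhf}
For a UHF algebra $B$ the following are equivalent.

(i) Whenever the limit of a nondegenerate regular system generates $B$, the limit determines the system up to regular isomorphism.

(ii) $B$ does not absorb the CAR algebra.
\end{thm}

\begin{proof}
Condition (ii) says that the simple group $K_0(B)$ is not $2$-divisible, so it implies (i) by Corollary \ref{cases}. If (ii) fails, tensor the two systems of the example with a system of matrix algebras for $B$. The limits generate $B$, and the ranks $r$ and $r'$ are unchanged.
\end{proof}

\section{Closed limits}

It remains to prove Proposition \ref{link}. We use one deep result.

\begin{thm}[Christensen {\cite[Theorem 4.3]{Ch}}]\label{chr}
Let $\mathcal C$ and $\cn$ be von Neumann algebras on the same Hilbert space, with $\mathcal C$ injective. Suppose that each element of the unit ball of $\mathcal C$ is at distance less than $\delta<1/100$ from $\cn$. Then there is a unitary $y\in(\mathcal C\cup\cn)''$ with $\|y-1\|\le150\delta$ and $y\,\mathcal Cy^*\subseteq\cn$.
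\end{thm}

\subsection{Close quantum maps}

Call two quantum maps $w,w'$ into a poset \emph{$\epsilon$-close} if, up to equivalence, they act on the same space and $w'_{xa}=y_xw_{xa}y_x^*$. Here the $y_x$ are unitaries with $\|y_x-1\|\le\epsilon$ which respect the decomposition by components of the target. This relation is preserved by composition with morphisms on either side.

Two embeddings $\phi,\phi'$ of a fixed digraph algebra $E$ which are close in norm have close morphisms, uniformly in the range algebra. Indeed, after an inner conjugation close to the identity they agree on $E\cap E^*$. They are then conjugate by a unitary close to $1$ in the C*-algebra generated by the range algebra. This unitary commutes with $\phi(E\cap E^*)$, and its blocks are the $y_x$.

Let $\mathcal F$ be a finite set of quantum maps with domain $X$. Say that $w$ has \emph{type} $\mathcal F$ if it is a direct sum of summands of maps $gf$, with $f\in\mathcal F$ and $g$ ordinary.

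\begin{lma}\label{rigid}
There is $\epsilon>0$, depending only on $\mathcal F$, such that $\epsilon$-close maps of type $\mathcal F$ are equivalent.
\end{lma}

\begin{proof}
Up to relabelling of supports there are finitely many irreducible maps $\sigma$ of type $\mathcal F$. Given one, with support $Q$, collapse the complement of $Q$ to a point $*$. This does not change the multiplicity of $\sigma$ in any map. It turns every map of type $\mathcal F$ into a direct sum of members of a fixed finite family of maps $X\to Q\cup\{*\}$. So the $\sigma$-isotypic projection is a fixed polynomial in the generating projections. Only finitely many polynomials occur. For small $\epsilon$, their values at two $\epsilon$-close maps are projections at distance less than $1$, and so have equal rank.
\end{proof}

\begin{lma}\label{finite}
Up to equivalence and relabelling of supports, there are finitely many ergodic quantum maps with a given domain and dimension.
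\end{lma}

\begin{proof}
The support has bounded size. So there are finitely many possibilities for $\Gamma=\Gamma(w)$, with its action on the support, and for the irreducible projective representation $s$. Fix these, and let $w_{xa}\neq0$. If $b$ commutes with $s(\Gamma_a)$, where $\Gamma_a$ is the stabiliser of $a$, then
\[
\sum_{\gamma\in\Gamma/\Gamma_a}s_\gamma\,bw_{xa}\,s_\gamma^*
\]
is a scalar, by ergodicity. Multiplying on the right by $w_{xa}$ gives $bw_{xa}\in\IC w_{xa}$. Thus $w_{xa}$ is one of the finitely many central projections in the commutant of $s(\Gamma_a)$.
\end{proof}

The next lemma is an approximate form of the last assertion of Lemma \ref{avg}. Its estimates do not depend on the dimensions of $u$, $v$ or $t$.

\begin{lma}\label{approx}
Let $w$ be irreducible on $V$, with support $Q$. Suppose that for each $\epsilon>0$ there are composable morphisms $u,v,t$ such that
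\begin{enumerate}
\item[(a)] $w$ is a summand of $u$, after relabelling;
\item[(b)] $vu$ is $\epsilon$-close to a classical morphism $\beta$;
\item[(c)] $tv$ is $\epsilon$-close to a classical morphism $\alpha$ with a summand $g$ which is injective on $Q$.
\end{enumerate}
Then $w$ is ergodic.
\end{lma}

\begin{proof}
Suppose that $z$ is not scalar and commutes with the target symmetries of $w$. The constants in $O(\epsilon)$ will depend only on $w$ and $z$. On the space of $tv$, each $v_{ac}$ commutes with each $t_{c'e}$, and $(tv)_{ae}=\sum_cv_{ac}t_{ce}$. For a choice of signs $\chi(c)=\pm1$ put
\[
v_a(\chi)=\sum_c\chi(c)v_{ac},\qquad U_x(\chi)=\sum_aw_{xa}\ot v_a(\chi).
\]
The projections of $\beta$ commute with those of $t\beta$. So $U_x(\chi)$ commutes up to $O(\epsilon)$ with each projection of $tvw$, and hence with each projection of $\alpha w$.

Let $p_h$ be the spectral projections of $\alpha|_Q$ and put $Z=\sum_{\gamma\in\Gamma(w)}p_{g\gamma}$. The operators \eqref{jz} are $j(z)=z\ot Z$ and $j(1)=1\ot Z$. Collapsing the complement of $g(Q)$, as in Lemma \ref{rigid}, shows that they are polynomials in the projections of $\alpha w$, the polynomials depending only on $w$ and $z$. So they commute with $U_x(\chi)$ up to $O(\epsilon)$, and
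\[
(1\ot Z)\,[z\ot1,U_x(\chi)]=O(\epsilon).
\]
Since $w$ is irreducible, there are $x$ and $a\ne a'$ with $w_{xa}zw_{xa'}\ne0$. Compressing the last estimate by these two projections gives, uniformly in $\chi$,
\[
p_g\bigl(v_a(\chi)-v_{a'}(\chi)\bigr)=O(\epsilon).
\]
Put $e=g(a)$. Multiply on the right by the contraction $\sum_c\chi(c)v_{ac}t_{ce}$ and average over $\chi$. With $F=\sum_cv_{a'c}v_{ac}t_{ce}$, which is a contraction satisfying $F=(tv)_{a'e}F$, we obtain
\[
p_g(tv)_{ae}=p_g(tv)_{a'e}F+O(\epsilon).
\]
But $p_g\alpha_{ae}=p_g\neq0$ and $p_g\alpha_{a'e}=0$. This is a contradiction for small $\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{link}}

We may suppose that $\bigcup A_k$ and $\bigcup A'_l$ are dense in the same algebra $A$. Put $B=C^*(A)$ and $D=A\cap A^*$, and define $B_k,D_k,B'_l,D'_l$ similarly. Both $\bigcup D_k$ and $\bigcup D'_l$ are dense in $D$, by the inductivity of closed bimodules over a standard diagonal \cite[Chapter 4]{P1}.

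Fix $k$, let $1_k$ be the unit of $B_k$, and let $\cn$ be the commutant of $B_k$ in $D^{**}\subseteq B^{**}$. Constants now depend only on $A_k$.

\medskip
\emph{A distance estimate.} If $d\in D+\IC1$ commutes up to $\delta$ with the matrix units of $B_k$, then
\begin{equation}\label{dist}
\operatorname{dist}(d,\cn)=O(\delta).
\end{equation}
It suffices to check this for $d\in D_m$, $m>k$. Averaging over the unitary group of $B_k+\IC1$ moves $d$ by $O(\delta)$ to an element
\[
(1-1_k)d(1-1_k)\ \oplus\ \bigoplus_K1\ot b_K,
\]
in the notation of Lemma \ref{dict} for the inclusion $A_k\to A_m$. This element is within $O(\delta)$ of $D_m$, so each pinching $b\mapsto\sum_au_{xa}bu_{xa}$ moves $b_K$ by $O(\delta)$. The pinchings commute, because the inclusion is regular. Their product moves $b_K$ by $O(\delta)$ to an operator commuting with every $u_{xa}$. This gives an element of $\cn$, as required.

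\medskip
\emph{Exact embeddings near the inclusion.} The matrix units of $B_k$ are within $\delta_l$ of $B'_l$, where $\delta_l\to0$. A finite path $g$ for $\ca'$ from stage $l$ is a multiplicity one summand of a connecting map. Let $p_g$ be the image of the identity under this summand, chosen in the standard diagonal $C'$. These projections commute with $B'_l$. By \eqref{dist} and the Kaplansky density theorem, the unital abelian von Neumann algebra $\mathcal C_l\subseteq D^{**}$ which they generate is within $O(\delta_l)$ of being contained in $\cn$. For large $l$, Theorem \ref{chr} gives a unitary $y_l\in D^{**}$ with
\[
\|y_l-1\|=O(\delta_l),\qquad y_l\,\mathcal C_l\,y_l^*\subseteq\cn .
\]

For an infinite path $\xi$ put $p_\xi=\inf p_{\xi_n}\in\mathcal C_l$. Since $p_{\xi_n}B'_{l+n}p_{\xi_n}=B'_lp_{\xi_n}$, the corner $p_\xi B^{**}p_\xi=B'_lp_\xi$ is a full matrix algebra, which we identify with each $B'_lp_{\xi_n}$. The algebras $p_{\xi_n}A'_{l+n}p_{\xi_n}$ increase with $n$. So they equal $p_\xi A^{**}p_\xi$ for all $n\ge n(\xi)$, say, and the same holds for their diagonals.

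The projection $p_\xi$ commutes with $y_l^*B_ky_l$. So for $n\geq n(\xi)$, the map $b\mapsto y_l^*by_lp_\xi$ defines a star-extendible homomorphism
\[
\phi_\xi:A_k\to p_{\xi_n}A'_{l+n}p_{\xi_n}.
\]
If $b'\in B'_l$ is within $\delta_l$ of a matrix unit $e$ of $B_k$, then $\phi_\xi(e)$ is within $O(\delta_l)$ of $b'p_{\xi_n}$. Partition the path space into finitely many such cylinders, one of which may be prescribed, and add the corresponding maps $\phi_\xi$. This gives an embedding $\phi$ of $A_k$ in some $A'_j$ which is within $O(\delta_l)$ of the inclusion.

\medskip
\emph{These embeddings have a fixed finite type.} Call an irreducible summand of the morphism of some $\phi_\xi$, taken up to relabelling, a \emph{local model} at stage $l$. It corresponds to a minimal projection $q$ of $\cn$ lying under $1_k$ and under $y_lp_\xi y_l^*$. It is determined by the position of $B_kq$, $D_kq$ and $qD^{**}q$ in the matrix algebra $qB^{**}q$. So it depends only on the equivalence class of $q$ in $\cn$.

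Let $l'$ be any other large stage, and let $1'$ be the unit of $B'_{l'}$. In the irreducible representation of $B$ in which $p_\xi$ is nonzero, $C'$ has a basis of eigenvectors. So in this representation the projections $p_\zeta$, for the infinite paths $\zeta$ from stage $l'$, sum to $1'$. Also $\|(1-y_{l'}1'y_{l'}^*)1_k\|<1$. Thus $q$ is not orthogonal to some $y_{l'}p_\zeta y_{l'}^*$. Being minimal, $q$ is equivalent in $\cn$ to a subprojection of it. Hence the local models are the same at all large stages.

In particular their dimensions are bounded, by the sizes of the summands of one fixed $B'_{l'}$. They are also ergodic. To see this, take $l$ as large as we please, and construct $\phi:A_k\to A'_j$ so that it contains the given model through $\phi_\xi$. The support of the model survives along $\xi$, since the corners have stabilised. The same construction gives embeddings $\psi:A'_j\to A_{k'}$ and $\phi':A_{k'}\to A'_{j'}$ arbitrarily close to the inclusions. The morphisms of $\phi,\psi,\phi'$ satisfy the hypotheses of Lemma \ref{approx}.

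By Lemma \ref{finite} there are only finitely many local models. So on each component the embeddings $\phi$ all have one type $\mathcal F$.

\medskip
\emph{Conclusion.} By Lemma \ref{rigid}, any two of the embeddings $\phi$, constructed with $l$ sufficiently large, are inner conjugate in a common $A'_j$. So there is a single embedding $\phi_k:A_k\to A'_j$ which is approximately conjugate to the inclusion by unitaries in $D+\IC1$. By symmetry there is an embedding $\psi_j:A'_j\to A_{k'}$ with the same property. Then $\psi_j\phi_k$ is approximately conjugate to the inclusion of $A_k$, and the unitaries can be taken in $\bigcup D_m+\IC1$.

Thus, for each $\epsilon$, the morphisms of $\psi_j\phi_k$ and of the inclusion are $\epsilon$-close as maps into a sufficiently late $A_m$. Both have a finite type which is independent of $m$. By Lemma \ref{rigid} they are inner conjugate in some $A_m$. Regard $\psi_j$ as a map into this $A_m$, and repeat the argument with $\psi_j$ and $\phi_m$. Continuing in this way, through increasing stages, gives a linking chain. \qed

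\end{document}
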